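\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\vl}{vl}
\DeclareMathOperator{\svl}{svl}

\title{A short proof that acylindrically hyperbolic groups have infinite verbal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina, Bromberg and Fujiwara proved that verbal subgroups of acylindrically
hyperbolic groups have infinite width, apart from the obvious exceptions. We
give a short proof, by counting the turns that a geodesic makes in a coned-off
Cayley graph.
\end{abstract}

\section{Verbal width}

In a free product one can bound verbal length from below by counting syllables.
This note shows that the same count works in every acylindrically hyperbolic
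group. We first fix the terminology.

Throughout, $w$ is a non-trivial reduced word of length $\ell$ in the letters
$x_1,\dots,x_k$. For a group $G$, write $w[G]$ for the set of values
$w(y_1,\dots,y_k)$ with $y_j\in G$. This set generates a normal subgroup
$w(G)$, the \emph{verbal subgroup}. The \emph{verbal length} $\vl(g)$ of
$g\in w(G)$ is its word length with respect to $w[G]^{\pm1}$, and the
\emph{width} of $w(G)$ is the supremum of $\vl$. Let $e_j$ be the exponent sum
of $x_j$ in $w$ and put $d=\gcd(e_1,\dots,e_k)$, with $d=0$ if every $e_j$
vanishes. When $d=1$ every element of $G$ is a value of $w$, so this case has to
be excluded.

A group is \emph{acylindrically hyperbolic} if it acts acylindrically and
non-elementarily on a Gromov hyperbolic space \cite{osin}. Non-elementary
hyperbolic groups, most mapping class groups and $Out(F_n)$, $n\ge2$, are
examples. We reprove the following.

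\begin{thm}[Bestvina--Bromberg--Fujiwara \cite{bbf}]\label{width}
If $G$ is acylindrically hyperbolic and $d\ne1$, then $w(G)$ has infinite width.
\end{thm}

Earlier, Rhemtulla \cite{rhem} had treated free products and
Myasnikov--Nikolaev \cite{mn} hyperbolic groups. The proof in \cite{bbf} (we
refer to the arXiv version) starts from a hyperbolically embedded virtually free
subgroup. It builds Brooks quasi-morphisms on this subgroup from non-overlapping
words, extends them to $G$ following Hull--Osin \cite{ho}, and then goes inside
the extension to analyze three types of exceptional cosets.
Andr\'e--Fruchter \cite{af} later deduced the theorem from their generalization
of Merzlyakov's theorem on formal solutions.

We start from the same subgroup as \cite{bbf}. Its existence (Theorem
\ref{embedded}) is all that we quote beyond textbook facts. We need no Brooks
words, no extension theorem and no classification of exceptional cosets, and the
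cases $d=0$ and $d>1$ are handled together. The argument also recovers the
second result of \cite{bbf}, due for free groups to Calegari--Zhuang \cite{cz},
with a constant independent of $G$. It concerns the \emph{stable verbal length}
$\svl(g)=\liminf_n \vl(g^n)/n$.

\begin{thm}\label{stable}
If $G$ is acylindrically hyperbolic and $d=0$, then $\svl(g)\ge 1/(9\ell)$ for
some $g\in w(G)$.
\end{thm}

\subsection{An outline of the proof for a free product}

Suppose that $G=F*\langle s\rangle$ with $F$ a non-abelian free group. Let
$\Phi(g)$ be the formal sum of the $F$-syllables in the normal form of $g$, where
inverse syllables count with opposite signs and coefficients are taken modulo
$d$. When two normal forms are multiplied, syllables cancel in inverse pairs and
then at most one pair merges. So $\Phi(gh)-\Phi(g)-\Phi(h)$ has at most three
terms. Since $d$ divides every $e_j$, it follows that the number of terms of
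$\Phi(g)$ is at most a constant times $\vl(g)$. But if
$a_1,a_2,\ldots\in w(F)$ are non-trivial and have distinct lengths, then
$$a_1\,(sa_2s^{-1})\cdots a_{2n-1}\,(sa_{2n}s^{-1})$$
lies in $w(G)$ and its image under $\Phi$ has $2n$ terms.

In general, a syllable becomes the turn made by a geodesic at a vertex of a
coned-off graph. Changing the geodesic changes the turn by a bounded amount,
which would ruin a count by exact values. We remove this ambiguity by ordering
$F$ and always taking the \emph{least} geodesic direction. Long turns then cancel
exactly around any triangle, except at six vertices at most. Each of these adds
at most three terms to the count, whatever happens there.

Several ingredients are borrowed. Counting modulo $d$ with boundedly many errors
is the strategy of \cite{rhem,mn,bbf}. Summing an odd function over syllables is
Rolli's construction \cite{rolli}. Summing over the cosets met by a geodesic
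comes from \cite{ho}, where one averages over the geodesics; see also \cite{fps}.
The proof of Proposition \ref{triangle} gives a version of
\cite[Lemma 3.9]{ho}. Lemma \ref{angle} is the standard fact about large angles,
as in \cite{dahmani}, and Lemma \ref{turns}(3) is a form of the strong Behrstock
inequality of \cite{bbfs}. We prove all of these in the form we need.

\section{Turns in the coned-off graph}

A subgroup $H<G$ is \emph{hyperbolically embedded} \cite{dgo} if there is a set
$S\subset G$ with $G=\langle S\cup H\rangle$ such that
\begin{enumerate}[(a)]
\item the Cayley graph of $G$ with respect to the disjoint union $S\sqcup H$ is
hyperbolic;
\item for each $r$, only finitely many $h\in H$ are joined to $1$ in this graph
by a path of length at most $r$ that uses no $H$-labeled edge between elements
of $H$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.2]{osin} and \cite[Theorem 6.14]{dgo}}]\label{embedded}
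If $G$ is acylindrically hyperbolic, then there is a finite group $N$ such that
for every $n\geq1$ some hyperbolically embedded subgroup of $G$ is isomorphic to
$F_n\times N$, where $F_n$ is free of rank $n$.
\end{thm}

The subgroups for $n=2$ and $n=3$ are not isomorphic, so one of them is proper.
Fix such a subgroup $H=F\times N\ne G$ and a set $S$ as above. Write
$\pi\colon H\to F$ for the projection and $|t|$ for the word length of $t\in F$
in a free basis. Free groups are orderable, so we can also fix a left-invariant
total order on $F$.

The \emph{coned-off graph} $\Gamma$ has vertex set $G\sqcup G/H$. Each $g\in G$
is joined by an edge of length one to $gs$, for every $s\in S$, and to the
\emph{cone vertex} $gH$. Thus the neighbors of a cone vertex $v$ are the elements
of the coset $v$, and $G$ acts on $\Gamma$ on the left. The graph $\Gamma$ is
quasi-isometric to the Cayley graph in (a). Hence there is an integer
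$\delta\ge1$ such that each vertex on a side of a geodesic triangle in $\Gamma$
is within $\delta$ of a vertex on one of the other two sides. By (b), only
finitely many $h\in H$ are joined to $1$ by a path in $\Gamma$ of length at most
$8\delta+2$ that misses the cone vertex $H$. Choose $C\ge1$ with $|\pi(h)|\le C$
for all these $h$.

Let $v$ be a cone vertex and $x\ne v$ any vertex. A \emph{direction from $v$ to
$x$} is an element $q\in v$ that lies on some geodesic from $v$ to $x$.

\begin{lemma}\label{angle}
Let $q,q'$ be directions from $v$ to $x,y$ respectively. If some geodesic
$\gamma$ from $x$ to $y$ misses $v$, then $|\pi(q^{-1}q')|\le C$.
\end{lemma}

\begin{proof}
It is enough to join $q$ to $q'$ by a path of length at most $8\delta+2$ missing
$v$, and then translate by $q^{-1}$. Let $\alpha,\beta$ be geodesics from $v$ to
$x,y$ through $q,q'$. Let $x'$ be the vertex of $\alpha$ at distance $\delta+1$
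from $v$, or $x'=x$ if $\alpha$ is shorter than that. In either case a path of
length at most $\delta$ that misses $v$ joins $x'$ to a vertex
$x''\in\beta\cup\gamma$. Define $y'\in\beta$ and $y''\in\alpha\cup\gamma$ in the
same way.

If $x''\in\beta$, go from $q$ to $x'$ along $\alpha$, cross to $x''$, and follow
$\beta$ back to $q'$. This has length at most $4\delta$. The case $y''\in\alpha$
is symmetric. Otherwise $x''$ and $y''$ lie on $\gamma$, at distance at most
$4\delta+2$, and the path through $q,x',x'',y'',y',q'$ that follows $\gamma$ in
the middle has length at most $8\delta+2$.
\end{proof}

Choose a representative $g_v$ of each coset $v$, and define
$$p_v(x)=\min\{\pi(g_v^{-1}q)\mid q\text{ is a direction from $v$ to $x$}\}\in F.$$
The set is finite by Lemma \ref{angle} with $x=y$, so the minimum exists. For
vertices $x,y\ne v$, the \emph{turn} at $v$ is
$$t_v(x,y)=p_v(x)^{-1}p_v(y)\in F.$$
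Clearly $t_v(x,y)\,t_v(y,z)=t_v(x,z)$ and $t_v(y,x)=t_v(x,y)^{-1}$. If
$q,q'\in v$ then $t_v(q,q')=\pi(q^{-1}q')$.

\begin{lemma}\label{turns}
Turns have the following properties.
\begin{enumerate}[(1)]
\item $t_{gv}(gx,gy)=t_v(x,y)$ for all $g\in G$.
\item If $|t_v(x,y)|>C$, then every geodesic from $x$ to $y$ passes through $v$.
\item If $u$ is a cone vertex and $|t_v(u,y)|>C$, then $p_u(y)=p_u(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the order is left-invariant, $p_{gv}(gx)=\pi(g_{gv}^{-1}gg_v)\,p_v(x)$. The
first factor does not depend on $x$, which gives (1). Part (2) is Lemma
\ref{angle}. In (3), every geodesic from $u$ to $y$ passes through $v$ by (2),
so the directions from $u$ to $y$ are exactly the directions from $u$ to $v$.
\end{proof}

\section{Counting turns}

Let $A$ be the abelian group generated by symbols $[t]$, $t\in F$, subject to
$$[t^{-1}]=-[t],\qquad d\,[t]=0,\qquad [t]=0\ \text{ if }|t|\le4C.$$
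Since $F$ is torsion-free, $A$ is a direct sum of copies of $\Z/d\Z$, one for
each pair $\{t,t^{-1}\}$ with $|t|>4C$. Let $\|\cdot\|$ be the word length on $A$
with respect to the symbols. For $x,y,g\in G$ put
$$\Phi(x,y)=\sum_{v\in G/H}[t_v(x,y)],\qquad \Phi(g)=\Phi(1,g).$$
By Lemma \ref{turns}(2) the non-zero terms come from vertices on a single
geodesic, so the sum is finite. By Lemma \ref{turns}(1),
$\Phi(x,y)=\Phi(x^{-1}y)$. Also $\Phi(y,x)=-\Phi(x,y)$, and so
$\Phi(g^{-1})=-\Phi(g)$.

\begin{prop}\label{triangle}
For all $g,h\in G$ we have $\|\Phi(gh)-\Phi(g)-\Phi(h)\|\le18$. Consequently
$\|\Phi(g)\|\le18\ell\,\vl(g)$ for all $g\in w(G)$.
\end{prop}

\begin{proof}
Put $(x,y,z)=(1,g,gh)$. We must bound
$$\Phi(x,y)+\Phi(y,z)+\Phi(z,x)=\sum_v\big([t_v(x,y)]+[t_v(y,z)]+[t_v(z,x)]\big).$$
Call $v$ \emph{bad} if $p_v(x),p_v(y),p_v(z)$ are distinct. If $v$ is not bad,
then one of its three turns is trivial and the other two are mutually inverse, so
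$v$ contributes zero. We claim that at most two bad vertices satisfy
$|t_v(x,y)|>4C$. The same then holds for the other two sides, so at most six
vertices contribute, and the sum has norm at most $6\cdot3=18$.

Suppose there are three such vertices. They lie on a geodesic from $x$ to $y$,
say in the order $u,v,u'$. One of $|t_v(x,z)|$ and $|t_v(z,y)|$ exceeds $2C$.
After interchanging $x$ with $y$ and $u$ with $u'$ if necessary, we may assume
it is the first. The segment from $x$ to $u$ misses $v$, so $|t_v(x,u)|\le C$.
Therefore
$$|t_v(u,y)|>C\qquad\text{and}\qquad|t_v(u,z)|>C.$$
Lemma \ref{turns}(3) gives $p_u(y)=p_u(v)=p_u(z)$, so $u$ is not bad. This
contradiction proves the claim.

For the second statement, a value $w(y_1,\dots,y_k)$ is a product of $\ell$
factors $y_j^{\pm1}$. Its image under $\Phi$ is therefore within $18(\ell-1)$ of
$\sum_je_j\Phi(y_j)$, and this sum is zero because $d$ divides every $e_j$. So a
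product of $m\geq1$ elements of $w[G]^{\pm1}$ has image of norm at most
$18(\ell-1)m+18(m-1)\le18\ell m$.
\end{proof}

It remains to find elements of $w(G)$ on which $\|\Phi\|$ is large. Since
$H\ne G$, there is some $s\in S\setminus H$. Given $a_1,a_2,\ldots\in F$, let
$g_i$ be the initial segment that precedes $a_i$ in the infinite word
$$a_1\,s\,a_2\,s^{-1}\,a_3\,s\,a_4\,s^{-1}\cdots,$$
so that $g_1=1$ and $g_{i+1}=g_ia_is^{\pm1}$. Put $v_i=g_iH$ and let $\rho$ be
the path in $\Gamma$ with successive vertices
$$g_1,\ v_1,\ g_1a_1,\ g_2,\ v_2,\ g_2a_2,\ g_3,\ \dots$$

\begin{lemma}\label{ray}
If $|a_i|>3C$ for all $i$, then $\rho$ is a geodesic ray. If $x$ precedes $v_i$
on $\rho$ and $y$ follows it, then $|t_{v_i}(x,y)|$ differs from $|a_i|$ by at
most $2C$.
\end{lemma}

\begin{proof}
We have
$$t_{v_i}(x,y)=t_{v_i}(x,g_i)\;a_i\;t_{v_i}(g_ia_i,y).$$
If the parts of $\rho$ from $x$ to $v_i$ and from $v_i$ to $y$ are both
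geodesics, then the two outer factors have length at most $C$ by Lemma
\ref{turns}(2), and the stated estimate holds.

We show by induction that $\rho$ is geodesic up to $v_i$; for $i=1$ this part is
a single edge. Since $s\notin H$, the cosets $v_i$ and $v_{i+1}$ are disjoint, so
the part of $\rho$ between them, which has length three, is a geodesic. If $\rho$
is geodesic up to $v_i$, the estimate gives $|t_{v_i}(1,v_{i+1})|>C$. Hence $v_i$
lies on a geodesic from $1$ to $v_{i+1}$, and $\rho$ is geodesic up to $v_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
As $F$ contains a free group of rank $k$, the subgroup $w(F)$ is non-trivial and
hence infinite. So we can choose $a_i\in w(F)$ with $|a_1|>6C$ and
$|a_{i+1}|>|a_i|+4C$. The element
$$h_n=g_{2n+1}=a_1\,(sa_2s^{-1})\cdots a_{2n-1}\,(sa_{2n}s^{-1})$$
belongs to the normal subgroup $w(G)$. By Lemma \ref{ray}, there is a geodesic
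from $1$ to $h_n$ whose cone vertices are exactly $v_1,\dots,v_{2n}$. Thus
$$\Phi(h_n)=\sum_{i=1}^{2n}[t_{v_i}(1,h_n)].$$
By the same lemma these $2n$ turns have distinct lengths, all greater than $4C$.
Their symbols therefore generate $2n$ different summands of $A$, which are
non-zero because $d\ne1$. Hence $\|\Phi(h_n)\|=2n$, and Proposition
\ref{triangle} gives $\vl(h_n)\ge n/(9\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Keep $a_1,a_2$ as above, but now use the periodic sequence
$a_1,a_2,a_1,a_2,\dots$, and put $g=a_1sa_2s^{-1}\in w(G)$. Then $g_{2n+1}=g^n$
and $gv_i=v_{i+2}$. For $1<i<2n$, Lemmas \ref{ray} and \ref{turns}(3) give
$p_{v_i}(1)=p_{v_i}(v_{i-1})$ and $p_{v_i}(g^n)=p_{v_i}(v_{i+1})$. So
$t_{v_i}(1,g^n)=t_{v_i}(v_{i-1},v_{i+1})$, and by Lemma \ref{turns}(1) this
depends only on the parity of $i$. Its two values $\tau,\tau'$ have distinct
lengths greater than $4C$, and $\Phi(g^n)$ is the sum of $(n-1)([\tau]+[\tau'])$
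and two further symbols. Since $d=0$, the summands of $A$ are infinite cyclic, so
$\|\Phi(g^n)\|\ge2n-4$. Proposition \ref{triangle} now gives
$\svl(g)\ge1/(9\ell)$.
\end{proof}

\end{document}
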